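\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{parskip}

\newcommand{\Izz}{I_{zz}}
\newcommand{\Mt}{M_{\mathrm{t}}}
\newcommand{\Ob}{\Omega_{\mathrm{b}}}
\newcommand{\fdot}{\dot{f}}
\newcommand{\rms}{\mathrm{rms}}
\newcommand{\av}[1]{\langle #1 \rangle}

\begin{document}

\title{What does a neutron star's spin weigh? \\
A companion turns continuous gravitational waves into a standard siren}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A neutron star loses mass as it radiates its rotational energy, and if it has a companion the orbit widens. We show that this known effect, read from the Doppler phase of a continuous gravitational wave, removes the need for an external distance in inferring the star's properties. In an eccentric detached binary the phase gives the moment of inertia for any equation of state and any braking torque. With magnetic dipole braking, the signal also gives the ellipticity, the magnetic moment and the distance. We derive the errors in closed form. For the example star of Lu et al., placed in a ten-hour double neutron star binary, two years of data give statistical errors of $0.3\%$ in the moment of inertia and $0.2\%$ in the ellipticity and magnetic moment. Their method levels off at about $32\%$ and $16\%$. We also calculate the bias from radiation recoil, which vanishes in their stellar model but may reach several percent for a twisted deformation.
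\end{abstract}

The matter in the core of a neutron star is denser than an atomic nucleus, and its composition is unknown. Among the best clues would be the star's moment of inertia $\Izz$. A measurement good to $10\%$ would already discriminate between equations of state~\cite{LS}. Half a century after the discovery of the first binary pulsar~\cite{HT}, such a measurement remains difficult. For the double pulsar, an accuracy of $11\%$ is forecast by 2030~\cite{Hu}. Errors of a percent or less have been forecast for radio pulsars in much tighter binaries, yet to be found~\cite{Hu,Thrane}.

Continuous gravitational waves offer another route. A star spinning with angular velocity $\Omega$, and deformed by an ellipticity $\epsilon$, radiates at the frequency $f=\Omega/\pi$. At a distance $r$ the amplitude is
\begin{equation}
h_0=\frac{4\pi^2G}{c^4}\,\frac{\Izz\epsilon f^2}{r}. \label{eq:h0}
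\end{equation}
A merging binary is a \emph{standard siren}, meaning that its waves reveal its distance~\cite{Schutz}. Sieniawska and Jones~\cite{SJ} showed that an isolated spinning star is not, because its amplitude and spin-down fix only $\sqrt{\Izz}/r$.

Lu, Scott and Wette~\cite{Essay}, building on their work with Melatos~\cite{Lu}, supposed that $r$ is known from electromagnetic observations, and that the star is braked by both gravitational waves and a magnetic dipole. The braking index $n=f\ddot f/\fdot^2$ then separates the two torques. This yields $\Izz$, $\epsilon$, and the perpendicular magnetic moment $m_p$. With a $20\%$ error in distance, their errors level off at about $32\%$ for $\Izz$ and $16\%$ for $\epsilon$ and $m_p$.

Later work has left both ingredients as obstacles. In a population study for the Einstein Telescope, Hua et al.~\cite{Hua} found errors in $\Izz$ of $10$--$100\%$, mostly due to $n$. The distance can come from the parallax of the wave, but only for nearby stars~\cite{Seto,SJM}. Feng et al.~\cite{Feng} obtained about $5\%$ for a freely precessing star in a binary tight enough for the space detector LISA to supply the distance.

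Here we use the mass that the star loses as it spins down. Jeans~\cite{Jeans} showed that mass loss widens an orbit, and Damour and Taylor~\cite{DT} applied this to pulsars. The proposal to constrain $\Izz$ in this way, allowing for rapid rotation, is due to Spyrou and Stergioulas~\cite{SS}. The effect now enters the analysis of the double pulsar~\cite{Hu,Kramer}, where it is only $2\times10^{-5}$ of the orbital decay. For the continuous wave source considered in~\cite{Lu}, we shall find that it exceeds the orbital decay more than a thousandfold.

What we add is the resulting determination of $\Izz$, $\epsilon$, $m_p$ and $r$ from one gravitational wave signal, with its errors for an arbitrary spin history. We also show how the orbit measures the centrifugal growth of $\Izz$, and calculate a recoil term which competes with the mass loss. All numerical values below are evaluations of the formulae given; no simulations are involved.

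We make four assumptions. (i) The star, of mass $M$, is in a detached binary with a compact companion of constant mass $m_c$, and $\Mt=M+m_c$. (ii) It rotates uniformly, its thermal luminosity is negligible beside its spin-down luminosity $L$, and $L$ changes little during one orbit. (iii) Its radiation carries no net momentum in its rest frame. (iv) Other causes of drift in the orbital frequency are negligible, or have been subtracted. The stellar model of~\cite{Essay,Lu} satisfies (ii) and (iii). We examine departures from all four below.

Uniformly rotating stars of fixed baryon number and entropy obey the first law $c^2\,dM=\Omega\,dJ$, where $J$ is the angular momentum~\cite{Bardeen}. This holds in full general relativity, at any spin. We define
\begin{equation}
\Izz=\frac{dJ}{d\Omega},\qquad s=\frac{d\ln\Izz}{d\ln\Omega},
\qquad\text{so that}\qquad L=-\dot Mc^2=\pi^2\Izz f|\fdot|. \label{eq:L}
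\end{equation}
This $\Izz$ is the quantity that appears in the energy balance of~\cite{Lu}, where it is taken to be constant ($s=0$).

Let the orbit have angular frequency $\Ob$, semi-major axis $a$, eccentricity $e$ and typical speed $v=\Ob a$. By (iii), the separation obeys $\ddot{\mathbf d}=-G\Mt(t)\,\mathbf d/d^3$. The orbital energy per unit reduced mass, $\mathcal E=-G\Mt/2a$, therefore changes at the rate $-G\dot M/d$. The average of $1/d$ over an orbit is $1/a$, so $\mathcal E\propto\Mt^2$. Kepler's third law, $\mathcal E=-\frac12(G\Mt\Ob)^{2/3}$, then gives Jeans's result $\Ob\propto\Mt^2$. Conservation of $\mathbf d\times\dot{\mathbf d}$ keeps $e$ constant.

Since $M$ depends only on $\Omega$, the orbital frequency is a function of the spin alone. Put $u=(f-f_0)/f_0$, where the subscript denotes the midpoint $t=0$ of the observation. The first law gives $c^2\,dM/d\Omega=\Izz\Omega$ and $c^2\,d^2M/d\Omega^2=\Izz(1+s)$. Expanding $\Mt^2$, we obtain
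\begin{equation}
\frac{\Ob}{\Omega_{\mathrm b0}}=1+\beta u+\frac\beta2\Big(1+s+\frac\beta2\Big)u^2+O(u^3),
\qquad \beta=\frac{2\pi^2\Izz f^2}{\Mt c^2}. \label{eq:beta}
\end{equation}
At $f=1$~kHz, $\beta$ is about $10^{-2}$. Over a few years $|u|\lesssim10^{-3}$, so for now we keep only the linear term. Integrating in time relates the mean anomaly $\ell$ of the orbit to the emitted gravitational wave phase $\Phi$:
\begin{equation}
\ell(t)=\ell_0+\Omega_{\mathrm b0}t
+\beta\,\frac{\Omega_{\mathrm b0}}{2\pi f_0}\big[\Phi(t)-\Phi_0-2\pi f_0t\big]. \label{eq:lock}
\end{equation}
The orbital phase thus carries a small copy of the spin phase. The torque does not appear, so it may have any form and may fluctuate.

Both phases are recorded in the signal. Apart from a constant, a wavefront emitted at time $t$ reaches the Solar System at $t+\Delta(t)$, where
\begin{equation}
\Delta=x\big[\sin\omega\,(\cos E-e)+b\cos\omega\sin E\big],\qquad
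\ell=E-e\sin E,\qquad b=\sqrt{1-e^2}. \label{eq:Delta}
\end{equation}
Here $x=am_c\sin i/(\Mt c)$, $i$ is the orbital inclination, and $\omega$ is the argument of periastron. The periastron advances at the rate $\dot\omega=3\Ob(G\Mt\Ob/c^3)^{2/3}/b^2$~\cite{DD}. A fit to the phase therefore gives $\beta$ and $\dot\omega$, and hence
\begin{equation}
\Mt=\frac{c^3}{G\Ob}\Big(\frac{b^2\dot\omega}{3\Ob}\Big)^{3/2},\qquad
\Izz=\frac{\beta\Mt c^2}{2\pi^2f^2}. \label{eq:I}
\end{equation}

The other properties follow from the fraction $w$ of $L$ that is carried by gravitational waves. In the notation of~\cite{Lu}, the gravitational luminosity is $\pi^2K_{\rm GW}\Izz^2\epsilon^2f^6$, with $K_{\rm GW}=32\pi^4G/5c^5$. The dipole luminosity is $\pi^2K_{\rm EM}m_p^2f^4$, with $K_{\rm EM}$ a known constant. We set these equal to $wL$ and $(1-w)L$, and use Eq.~\eqref{eq:h0}:
\begin{equation}
\epsilon=\sqrt{\frac{w|\fdot|}{K_{\rm GW}\Izz f^5}},\qquad
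m_p=\sqrt{\frac{(1-w)\Izz|\fdot|}{K_{\rm EM}f^3}},\qquad
r=\frac1{h_0}\sqrt{\frac{5Gw\Izz|\fdot|}{2c^3f}}. \label{eq:rest}
\end{equation}
If the moments $\Izz\epsilon$ and $m_p$ are constant, as in~\cite{Lu}, then $d\ln L/d\ln f=6w+4(1-w)$. By Eq.~\eqref{eq:L} the same slope equals $1+n+s$, so
\begin{equation}
w=\tfrac12(n+s-3). \label{eq:w}
\end{equation}
With $s=0$, Eqs.~\eqref{eq:I}--\eqref{eq:w} determine all three properties of~\cite{Essay} from the gravitational wave alone, along with the distance and the total mass.

These relations have three notable features. First, $\Izz$ does not depend on $r$, $h_0$ or $n$. It is unaffected by amplitude calibration, and it remains measurable at $n=3$, where the formula of~\cite{Essay} is singular. Second, the distance has become an output: the star is a standard siren. Third, if $r$ is known independently, the last of Eqs.~\eqref{eq:rest} gives $w$ without any assumption about the electromagnetic torque. The braking index then tests the dipole law.

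How accurately can $\beta$ be measured? As in~\cite{Lu}, we use the Fisher matrix $\Gamma_{jk}=\rho^2\av{\partial_j\phi\,\partial_k\phi}$ of the received phase $\phi$, counting the overall phase as a parameter. Brackets denote an average over the observing time $T$. The squared signal-to-noise ratio is $\rho^2=4T/25\mathcal D^2$, where the sensitivity depth $\mathcal D$ is the noise amplitude spectral density divided by $h_0$. We work to leading order in $1/(\Ob T)$, $\dot\omega T$ and $v/c$, and suppose that the orbit is not commensurate with the Earth's rotation. Leaci and Prix~\cite{LP} treat the Keplerian parameters in this limit. Once the other parameters are marginalised, $1/\sigma(\beta)^2$ is $\rho^2$ times the mean square of the part of $\partial_\beta\phi$ orthogonal to all the other derivatives.

At a fixed arrival time, $\delta\phi=\delta\Phi-2\pi f\,\delta\Delta$. Let $V=\Ob\,\partial\Delta/\partial\ell$ be the star's line-of-sight velocity in units of $c$. Let $\Psi(t)$ be what remains of $\Phi(t)$ after its least-squares straight line is subtracted, so that $\av\Psi=\av{t\Psi}=0$. Equation~\eqref{eq:lock} gives
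\begin{equation}
\partial_\beta\phi=-V\Psi+(c_0+c_1t)V \label{eq:dbeta}
\end{equation}
for some constants $c_0$ and $c_1$. The last term is a combination of the derivatives with respect to $\ell_0$ and $\Omega_{\mathrm b0}$, and so carries no information about $\beta$.

The other parameters are of two kinds. The first kind changes $\phi$ by a function $g(t)$ that varies slowly compared with the orbit. It includes the sky position, every spin-down coefficient, and any timing noise slow enough to be tracked. The second kind changes $\phi$ by $(c_0+c_1t)P(\ell)$, with $P$ periodic. It includes the orbital elements, their linear drifts, and the periodic relativistic delays. The average of a slow function times a periodic one factorises, and $\av V=0$ because $\Delta$ is periodic. Hence
\begin{equation}
\av{V\Psi g}=\av V\av{\Psi g}=0,\qquad
\av{V\Psi\,(c_0+c_1t)P}=\av{VP}\av{\Psi\,(c_0+c_1t)}=0. \label{eq:orth}
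\end{equation}
The term $V\Psi$ is orthogonal to both kinds, and it follows that
\begin{equation}
\sigma(\beta)=\frac1{\rho\,V_\rms\Psi_\rms}. \label{eq:sigma}
\end{equation}
This holds for any eccentricity and any slowly varying spin history. At this order, fitting for timing noise costs nothing.

Both factors can be evaluated explicitly. Equation~\eqref{eq:Delta} gives
\[
V=x\Ob\,\frac{b\cos\omega\cos E-\sin\omega\sin E}{1-e\cos E},\qquad d\ell=(1-e\cos E)\,dE.
\]
The means over $E$ of $\sin^2E/(1-e\cos E)$ and $\cos^2E/(1-e\cos E)$ are $1/(1+b)$ and $1/[b(1+b)]$, and the cross term vanishes. For steady spin-down, $\Psi=\pi\fdot\,(t^2-T^2/12)$, so $\Psi_\rms=2\pi|\fdot|T^2/\sqrt{720}$. Thus
\begin{equation}
V_\rms=x\Ob\sqrt{\frac{\sin^2\omega+b\cos^2\omega}{1+b}},\qquad
\sigma(\beta)=\frac{15\sqrt5}{\pi}\,\frac{\mathcal D}{V_\rms|\fdot|\,T^{5/2}}. \label{eq:sigma2}
\end{equation}

For the periastron advance we use the expansion $\Delta/x=\sin\lambda+\frac e2\sin(2\lambda-\omega)+\text{const}+O(e^2)$, with $\lambda=\ell+\omega$. At fixed $\lambda$, we have $\partial\phi/\partial\dot\omega=\pi fxe\,t\cos(2\lambda-\omega)$. To leading order in $e$ this is orthogonal to the other derivatives, which gives
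\begin{equation}
\sigma(\dot\omega)=\frac{\sqrt{96}}{2\pi f x e\rho T},\qquad
\frac{\sigma(\Izz)^2}{\Izz^2}=\frac{\sigma(\beta)^2}{\beta^2}
+\frac94\frac{\sigma(\dot\omega)^2}{\dot\omega^2}. \label{eq:sigmaI}
\end{equation}
The errors in $f$, $\fdot$, $\Ob$ and $e$ are negligible by comparison. By Eq.~\eqref{eq:orth}, the error in $\beta$ is uncorrelated with that in $n$. Equations~\eqref{eq:rest} then give
\begin{equation}
\begin{gathered}
\frac{\sigma(\epsilon)^2}{\epsilon^2}=\frac{\sigma(\Izz)^2}{4\Izz^2}+\frac{\sigma(w)^2}{4w^2},\qquad
\frac{\sigma(m_p)^2}{m_p^2}=\frac{\sigma(\Izz)^2}{4\Izz^2}+\frac{\sigma(w)^2}{4(1-w)^2},\\
\frac{\sigma(r)^2}{r^2}=\frac{\sigma(h_0)^2}{h_0^2}+\frac{\sigma(\epsilon)^2}{\epsilon^2}.
\end{gathered} \label{eq:sigmarest}
\end{equation}
For $s=0$ we have $\sigma(w)=\sigma(n)/2$. From Eqs.~(14) and (15) of~\cite{Lu} we take
\[
\sigma(n)=\frac{\sqrt{25200}\,f}{\pi\rho\fdot^2T^3},\qquad
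\frac{\sigma(h_0)}{h_0}=\frac{4.08\,\mathcal D}{\sqrt T}\,\frac{\sqrt{2.59+\cos^2\iota}}{\sin^2\iota},
\]
where $\iota$ is the angle between the spin and the line of sight. None of these statistical errors has a floor.

For a direct comparison, consider the star in Figure~1 of~\cite{Lu}. It has $\Izz=2\times10^{38}$~kg\,m$^2$, $f=1$~kHz, $\fdot=-10^{-9}$~Hz\,s$^{-1}$ and $n=4$, and is observed with $\mathcal D=30$~Hz$^{-1/2}$. We take $M=1.4M_\odot$ and $\cos\iota=0.5$. We add a $1.3M_\odot$ neutron star companion in a ten-hour orbit, with $e=0.2$, $i=60^\circ$ and the least favourable $\omega$. Then
\[
\beta=8.2\times10^{-3},\quad x=3.16~\text{s},\quad V_\rms=3.9\times10^{-4},\quad
\dot\omega=9.6\times10^{-10}~\text{s}^{-1},\quad v/c=1.3\times10^{-3}.
\]
Table~\ref{tab} lists the errors. After two years, the error in $\Izz$ is one hundredth of the limiting value in~\cite{Essay}.

\begin{table}[t]
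\centering
\begin{tabular}{lcccc}
\hline
 & $\Izz$ & $\epsilon$, $m_p$ & $r$ & $\Mt$\\
\hline
Ref.~\cite{Essay}, long observation & $32\%$ & $16\%$ & $20\%$ (input) & --\\
With a companion, $T=2$ yr & $0.32\%$ & $0.19\%$ & $3.5\%$ & $0.06\%$\\
With a companion, $T=4$ yr & $0.06\%$ & $0.03\%$ & $2.4\%$ & $0.02\%$\\
\hline
\end{tabular}
\caption{Statistical errors for the example in the text, from Eqs.~\eqref{eq:sigma2}--\eqref{eq:sigmarest}. All rows use the stellar model of~\cite{Lu}. Systematic errors, discussed in the text, are not included.}
\label{tab}
\end{table}

The measurement of $\Izz$ also survives departures from uniform rotation. An exchange of angular momentum with the superfluid interior shifts the observed phase by some $\delta\Psi$ which the orbit does not follow. Projecting onto $V\Psi$ gives a fractional bias in $\beta$ of magnitude $|\av{\Psi\,\delta\Psi}|/\av{\Psi^2}$. By the Cauchy--Schwarz inequality, this is at most $\delta\Psi_\rms/\Psi_\rms$. In the example, $\Psi_\rms=9\times10^5$~rad after two years, whereas a unit change in $n$ alters the phase residual by only $5$~rad. A disturbance of $5$~rad can therefore spoil any inference based on $n$, including Eq.~\eqref{eq:w}, while moving $\beta$ by about five parts in a million.

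The orbit can correct another weakness of the braking index. A real star contracts as it slows, so $s\neq0$, and this shifts $n$~\cite{GPW}. For a slowly rotating Maclaurin spheroid of radius $R$, $\Izz$ gives $s\simeq5\Omega^2R^3/GM$. This is roughly $0.4$ for $R=12$~km and $f=1$~kHz. By Eq.~\eqref{eq:w}, the formula of~\cite{Essay} then overestimates $\Izz$ by the factor $(n+s-3)/(n-3)$, which is $1.7$ for $w=1/2$. Equation~\eqref{eq:I} has no such bias, but $\epsilon$, $m_p$ and $r$ require $s$.

The quadratic term in Eq.~\eqref{eq:beta} supplies it. For steady spin-down, this term gives
\[
\partial_s\phi=-2\pi\beta V\,\frac{\fdot^2}{f}\,\frac{t^3}{6}.
\]
The part of $t^3$ orthogonal to $1$, $t$ and $t^2$ is $t^3-3T^2t/20$, whose mean square is $T^6/2800$. The argument leading to Eq.~\eqref{eq:sigma} now gives
\begin{equation}
\sigma(s)=\sqrt{140}\,\frac{f}{|\fdot|T}\,\frac{\sigma(\beta)}{\beta}. \label{eq:s}
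\end{equation}
This is a demanding measurement, and other cubic terms from the precession of the orbit and spin would have to be modelled. After ten years, the example has $\sigma(s)\approx2$. This falls to $0.07$ for a detector thirty times quieter, or to $0.02$ if $\fdot=-10^{-8}$~Hz\,s$^{-1}$. The reward is a value of $s$ that is independent of the torque. Glendenning, Pei and Weber~\cite{GPW} predicted that a growing core of quark matter would make this response anomalously large.

A circular orbit has no periastron, but still yields the star's radius of gyration $\sqrt{\Izz/M}$. With $q=m_c/M$, Eq.~\eqref{eq:beta} and Kepler's law give
\begin{equation}
\frac{\Izz}{M}=\frac{\beta c^2(1+q)}{2\pi^2f^2},\qquad
\frac{q^3}{(1+q)^2}=\frac{\Ob^2x^3c^3}{GM\sin^3i}. \label{eq:gyr}
\end{equation}
Differentiating the second relation shows that $\delta\ln(1+q)=-[q/(3+q)]\,\delta\ln(M\sin^3i)$, which is small for a light companion. If accretion has aligned the spin with the orbit, the polarisation of the wave gives $\sin i=\sin\iota$. Take the same star with $\fdot=-10^{-10}$~Hz\,s$^{-1}$, a $0.25M_\odot$ white dwarf in a one-day orbit, and the same $i$ and $\mathcal D$. Four years then give $\beta$ to $1.7\%$. Allowing $M$ to range from $1.1M_\odot$ to $2.2M_\odot$ changes the inferred radius of gyration by only $\pm1\%$.

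We now estimate the systematic errors, beginning with assumption (iv). In the double neutron star example, mass loss makes $\Ob$ drift at the fractional rate $\beta|\fdot|/f=8\times10^{-15}$~s$^{-1}$. Even if left uncorrected, the competing effects change $\Izz$ only slightly:
\begin{itemize}
\item Orbital decay by gravitational radiation~\cite{PM} contributes $4.4\times10^{-18}$~s$^{-1}$, or $0.05\%$.
\item Galactic acceleration and transverse motion~\cite{DT} contribute about $2\times10^{-18}$~s$^{-1}$, or $0.02\%$, for a star at $1$~kpc moving at $100$~km\,s$^{-1}$.
\item Spin--orbit coupling changes $\dot\omega$ by a fraction of order $(\frac43+q)J/(\Mt\Ob a^2b)$~\cite{Hu}, which gives $0.05\%$.
\item The Einstein delay, of amplitude $\gamma=1.4$~ms, rotates with the periastron. It mimics a fraction $\gamma\dot\omega^2/(x|\dot\Omega_{\rm b}|)=0.03\%$ of the signal.
\item A radial velocity $v_r$ of the binary rescales $\Mt/f^2$ by $3v_r/c$, which is $0.1\%$ for $100$~km\,s$^{-1}$.
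\item Radiation in transit across the orbit has a mass of order $La/c^3$. Even a wholly non-conservative force from this mass would alter Jeans's law only at relative order $v/c\approx0.1\%$.
\end{itemize}
Assumption (i) is safe for a neutron star companion, but needs care for a white dwarf of radius $R_c$. It intercepts a fraction $R_c^2/4a^2$ of the electromagnetic luminosity. If a fraction $\xi$ of that power unbinds gas, the total mass loss rises by a fraction of at most about $\xi R_c^3c^2/(4Gm_ca^2)$. This is roughly $0.2\,\xi$ in the circular example.

Assumption (iii) is the most serious. Asymmetric radiation pushes a star like a rocket, whether it is electromagnetic~\cite{HaT,LCC} or gravitational~\cite{BP}. To our knowledge, this has not been included in earlier inferences from spin-down mass loss, although it enters at the same order. Averaged over a rotation, the force lies along the spin axis. We write it as $F=\eta L/c$, where $|\eta|\le1$ because radiation carries momentum no greater than its energy divided by $c$.

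A constant force causes no secular change in $a$~\cite{Hirai}. It does, however, accelerate the binary along the line of sight at the rate $F\cos\iota/\Mt$. The resulting Doppler drift adds the same amount to $\dot\Omega_{\rm b}/\Ob$ and to $\fdot/f$. By Eqs.~\eqref{eq:L} and \eqref{eq:beta}, that amount is $z\beta\fdot/f$, with $z=\frac12\eta\cos\iota$ for a suitable sign convention. The measured ratio of the two drifts is therefore
\begin{equation}
\beta_{\rm obs}=\beta\,\frac{1+z}{1+\beta z}\simeq\beta\big(1+\tfrac12\eta\cos\iota\big). \label{eq:recoil}
\end{equation}
Whatever the radiation pattern, the fractional bias in $\beta$ is at most about $\frac12|\cos\iota|$, and $\iota$ is measured.

The actual bias should be much smaller. A dipole displaced from the centre by $d_0$ has $\eta$ of order $\Omega d_0/c$~\cite{LCC}. For gravitational waves, the leading fluxes of energy and momentum are~\cite{Thorne}
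\[
L_{\rm GW}=\frac{G}{5c^5}I^{(3)}_{jk}I^{(3)}_{jk},\qquad
\dot P_Z=\frac G{c^7}\Big[\frac2{63}I^{(4)}_{Zjk}I^{(3)}_{jk}
+\frac{16}{45}\varepsilon_{Zjk}I^{(3)}_{jl}S^{(3)}_{kl}\Big].
\]
Here $I_{jk}$, $I_{ijk}$ and $S_{jk}$ are the mass quadrupole, mass octupole and current quadrupole, superscripts count time derivatives, and $Z$ is the spin axis. We evaluate these for a Newtonian body of density $\varrho$ rotating rigidly about a principal axis. Define
\[
A=\int\varrho\,(X+\mathrm iY)^2\,d^3X,\qquad B=\int\varrho\,Z\,(X+\mathrm iY)^2\,d^3X,
\]
both of which vary as $\exp(2\mathrm i\Omega t)$. The time-varying part of each tensor that contributes is described by one complex amplitude, $U_{XX}-U_{YY}+2\mathrm iU_{XY}$. This equals $A$ for $I_{jk}$, $B$ for $I_{Zjk}$, and $-\Omega B$ for $S_{jk}$. For two such tensors with amplitudes $A_1$ and $A_2$,
\[
U_{jk}U'_{jk}=\tfrac12\mathrm{Re}(\bar A_1A_2),\qquad
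\varepsilon_{Zjk}U_{jl}U'_{kl}=\tfrac12\mathrm{Im}(\bar A_1A_2).
\]
Each time derivative multiplies an amplitude by $2\mathrm i\Omega$. Hence
\[
L_{\rm GW}=\frac{G(2\Omega)^6}{10c^5}|A|^2,\qquad
\dot P_Z=-\frac{G(2\Omega)^6\Omega}{2c^7}\Big(\frac4{63}+\frac{16}{45}\Big)\mathrm{Im}(\bar AB),
\]
and the gravitational contribution to $\eta$ is
\begin{equation}
|\eta|=\frac{44}{21}\,w\,\frac\Omega c\,\Big|\mathrm{Im}\frac BA\Big|. \label{eq:eta}
\end{equation}
This vanishes if the deformation is symmetric about the equator ($B=0$), or about a plane containing the spin axis ($B/A$ real). Only a twisted deformation recoils. A surface deformation with equally strong quadrupole and octupole harmonics has $|B/A|=R/\sqrt7$. At $1$~kHz this gives $|\eta|\le0.1$, and a bias of at most $5\%$.

An eccentric orbit provides a partial check. The force drives the eccentricity vector at the rate $3Fb/(2Mv)$ times the projection of the spin direction onto the orbital plane~\cite{Hirai}. In the example, this prefactor is $9\times10^{-12}\,\eta$~s$^{-1}$. The calculation behind Eq.~\eqref{eq:sigmaI} gives $\sigma(\dot e)=e\,\sigma(\dot\omega)=7\times10^{-14}$~s$^{-1}$ after two years. A favourably oriented force is thus measurable to about $0.01$ in $\eta$. The same effect perturbs $\dot\omega$, and biases $\Mt$ by a fraction of up to about $0.07|\eta|$. A force normal to the orbit produces no $\dot e$. Unless the recoil is shown to be small, a few percent is therefore a prudent accuracy to claim for $\Izz$ at $1$~kHz.

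The method has clear limits. It says nothing about isolated stars. It needs spin-down fast enough for $\beta|\fdot|/f$ to exceed a few times $10^{-18}$~s$^{-1}$. At $1$~kHz this means $|\fdot|\gtrsim10^{-12}$~Hz\,s$^{-1}$, which is the range studied in~\cite{Lu}, but it excludes ordinary recycled pulsars. Stars like our example are short-lived, and must be rare. Finally, our errors are Fisher estimates, and presume that a signal has been found and tracked coherently.

Within those limits, a companion is worth the extra cost that it brings to a continuous wave search. It replaces the external distance, frees the moment of inertia from the braking law, and improves the accuracy from tens of percent to a few percent or better. Templates for following up such a source should therefore include the widening of the orbit. A detection could then address two questions at once:

How much mass does a neutron star store in its spin? And how does the matter inside it respond as that spin runs down?

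\begin{thebibliography}{99}
\bibitem{LS} J. M. Lattimer and B. F. Schutz, Astrophys. J. \textbf{629}, 979 (2005).
\bibitem{HT} R. A. Hulse and J. H. Taylor, Astrophys. J. Lett. \textbf{195}, L51 (1975).
\bibitem{Hu} H. Hu, M. Kramer, N. Wex, D. J. Champion and M. S. Kehl, arXiv:2007.07725.
\bibitem{Thrane} E. Thrane, S. Os{\l}owski and P. D. Lasky, arXiv:1910.12330.
\bibitem{Schutz} B. F. Schutz, Nature \textbf{323}, 310 (1986).
\bibitem{SJ} M. Sieniawska and D. I. Jones, arXiv:2108.11710.
\bibitem{Essay} N. Lu, S. M. Scott and K. Wette, arXiv:2305.06606.
\bibitem{Lu} N. Lu, K. Wette, S. M. Scott and A. Melatos, arXiv:2209.10981.
\bibitem{Hua} Y. Hua, K. Wette, S. M. Scott and M. D. Pitkin, arXiv:2309.01133.
\bibitem{Seto} N. Seto, Phys. Rev. D \textbf{71}, 123002 (2005).
\bibitem{SJM} M. Sieniawska, D. I. Jones and A. L. Miller, arXiv:2212.07506.
\bibitem{Feng} W.-F. Feng et al., arXiv:2401.11241.
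\bibitem{Jeans} J. H. Jeans, Mon. Not. R. Astron. Soc. \textbf{85}, 2 (1924).
\bibitem{DT} T. Damour and J. H. Taylor, Astrophys. J. \textbf{366}, 501 (1991).
\bibitem{SS} N. K. Spyrou and N. Stergioulas, arXiv:astro-ph/0009244.
\bibitem{Kramer} M. Kramer et al., Phys. Rev. X \textbf{11}, 041050 (2021).
\bibitem{Bardeen} J. M. Bardeen, Astrophys. J. \textbf{162}, 71 (1970).
\bibitem{DD} T. Damour and N. Deruelle, Ann. Inst. Henri Poincar\'e A \textbf{44}, 263 (1986).
\bibitem{LP} P. Leaci and R. Prix, arXiv:1502.00914.
\bibitem{GPW} N. K. Glendenning, S. Pei and F. Weber, Phys. Rev. Lett. \textbf{79}, 1603 (1997).
\bibitem{PM} P. C. Peters and J. Mathews, Phys. Rev. \textbf{131}, 435 (1963).
\bibitem{HaT} E. R. Harrison and E. Tademaru, Astrophys. J. \textbf{201}, 447 (1975).
\bibitem{LCC} D. Lai, D. F. Chernoff and J. M. Cordes, arXiv:astro-ph/0007272.
\bibitem{BP} W. B. Bonnor and M. S. Piper, arXiv:gr-qc/9702005.
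\bibitem{Hirai} R. Hirai et al., Astrophys. J. Lett. \textbf{972}, L18 (2024).
\bibitem{Thorne} K. S. Thorne, Rev. Mod. Phys. \textbf{52}, 299 (1980).
\end{thebibliography}

\end{document}
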